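\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\hP}{\widehat P}
\newcommand{\hQ}{\widehat Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\sT}{\mathsf T}
\newcommand{\bY}{\overline Y}
\newcommand{\bW}{\overline W}

\title{The $(q,u)$ symmetry of periodic Macdonald processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and Wheeler proved that the first part of the periodic $q$-Whittaker measure, after an independent random shift, has a law symmetric in $q$ and the winding fugacity $u$. We extend this symmetry to the periodic Macdonald measure for all $q,t,u\in[0,1)$, and from the first part to a random rectangle whose law involves every part. We prove that every symmetric observable of the partition comes from this rectangle. Finally, we lift the symmetry to the periodic Macdonald process, where the rectangle is replaced by a random path which at $q=0$ is the top level line of the cylindric partition.
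\end{abstract}

\maketitle

\section{Introduction}
Measures on partitions built from Macdonald polynomials lie behind many exact results on the KPZ universality class, see e.g.\ \cite{BC14}. The Schur case is determinantal, which makes it valuable to have identities carrying an observable of some other member of the family to a Schur measure. Imamura, Mucciconi, and Sasamoto \cite{IMS21,IMS24} found such an identity. The first part of the $q$-Whittaker measure, plus an independent shift, is distributed as the first part of Borodin's periodic Schur measure \cite{B07}.

He and Wheeler \cite{HW23} explained this identity as a symmetry. They worked with the periodic $q$-Whittaker measure, the $t=0$ case of Koshida's periodic Macdonald measure \cite{K21}. They proved that if $\chi$ is independent of $\lambda$ and $\PP(\chi=n)=q^n(q;q)_\infty/(q;q)_n$, then the law of $\lambda_1+\chi$ is symmetric in $q$ and the winding fugacity $u$ \cite[Theorem 1.1]{HW23}. They later proved a free boundary analogue \cite{HW25}, and a column insertion counterpart of \cite{IMS21} was developed in \cite{IMSS26}. These symmetries concern $t=0$ and the first part alone, and both \cite{HW23} and \cite{HW25} raise the question of how far they extend. The nearest result we know for $t>0$ is \cite[Proposition 5.14]{HW23}. It evaluates a bounded sum of skew Hall--Littlewood polynomials as a rectangular Macdonald polynomial, but the sum carries extra weights and is not a distribution function.

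We answer this question for the periodic Macdonald measure. The symmetry holds for every $t$, and it holds for a two-dimensional statistic of which $\lambda_1+\chi$ is one coordinate. No further observable of $\lambda$ has it. It also lifts to a joint law at all times of the periodic process. To our knowledge, the last three statements are new even in the setting $t=u=0$ of \cite{IMS21}.

\subsection{Symmetry of periodic Macdonald measures}
For $q,t,u\in[0,1)$ and positive specializations $a,b$, the \emph{periodic Macdonald measure} is
\begin{equation*}
\PP_{q,t,u}(\lambda)=\frac{1}{\Phi}\sum_\mu u^{|\mu|}P_{\lambda/\mu}(a;q,t)Q_{\lambda/\mu}(b;q,t),
\end{equation*}
where the normalization $\Phi$ is assumed finite.

We attach a random rectangle to $\lambda$ as follows. For each $n\geq\max(\lambda_1,1)$, independently, start a counter at $0$ and run through the rows $i=1,2,\dotsc$. If the counter shows $m$ on reaching row $i$, it stays at $m$ with probability
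\begin{equation}\label{eq:stay}
\frac{1-q^{n-\lambda_i}t^{i-1-m}}{1-q^{n-\lambda_i}t^{i}},
\end{equation}
and otherwise moves to $m+1$. Let $\kappa_n$ be its final value. Take the largest $n$ with $\kappa_n>0$, and let $R$ be the partition with $\kappa_n$ parts equal to $n$. If there is no such $n$, put $R=\emptyset$. Lemma \ref{lem:rect} shows that $R$ is well defined, that $R_1\geq\lambda_1$, and that
\begin{equation}\label{eq:cdf}
\PP(R_1\leq n\mid\lambda)=(q;q)_\infty\prod_{j=1}^n\frac{1}{1-q^{n+1-j}t^{\lambda'_j}},\qquad n\geq\lambda_1 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $q,t,u\in[0,1)$, and let $a,b$ be positive specializations for both $(q,t)$ and $(u,t)$, for instance finite alphabets in $(0,1)$. Let $\lambda\sim\PP_{q,t,u}$. Then the law of $R$ is unchanged when $q$ and $u$ are exchanged, both in the measure and in \eqref{eq:stay}.
\end{theorem}

Two degenerations of $R$ can be read off from \eqref{eq:stay}. When $q=0$, it is the \emph{top rectangle} of $\lambda$, formed by the parts equal to $\lambda_1$. When $t=0$, we have $\PP(\kappa_n\geq k)=q^{nk-\lambda_1-\dotsb-\lambda_k}$ and $R_1=\lambda_1+\chi$. So \cite[Theorem 1.1]{HW23} is the marginal of $R_1$ at $t=0$.

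At $t=u=0$, Theorem \ref{thm:main} says that for all $n,k\geq1$,
\begin{equation*}
\sum_{\lambda,\mu:\ \lambda_1=\lambda_k=n}q^{|\mu|}s_{\lambda/\mu}(a)s_{\lambda/\mu}(b)
=\sum_{\lambda:\ \lambda_1\leq n}\frac{q^{nk-\lambda_1-\dotsb-\lambda_k}}{(q;q)_{n-\lambda_1}}P_\lambda(a;q,0)Q_\lambda(b;q,0),
\end{equation*}
and $k=1$ is the identity of \cite{IMS21}. At $u=0$, it matches the periodic Hall--Littlewood measure with the ordinary Macdonald measure. For example,
\begin{equation*}
\sum_{\lambda,\mu:\ \lambda_1\leq n}q^{|\mu|}P_{\lambda/\mu}(a;0,t)Q_{\lambda/\mu}(b;0,t)
=\sum_{\lambda:\ \lambda_1\leq n}\frac{P_\lambda(a;q,t)Q_\lambda(b;q,t)}{\prod_{j=1}^n(1-q^{n+1-j}t^{\lambda'_j})}.
\end{equation*}

As in \cite{HW23}, the proof rests on an integral formula in which the symmetry is visible (Theorem \ref{thm:integral}). The new ingredient is the Noumi--Sano operator \cite{NS21}, previously applied to Macdonald processes in \cite{BCGS16}. Inside a trace, its coefficients combine with the Cauchy kernel into an expression symmetric in $q$ and $u$.

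\subsection{Classification of symmetric observables}
Our second result says that Theorem \ref{thm:main} is optimal. For a function $\phi$ on rectangles, let $\cK_q\phi(\lambda)=\EE[\phi(R)\mid\lambda]$.

\begin{theorem}\label{thm:class}
Fix $t\in[0,1)$, and for each $q\in[0,1)$ let $f_q$ be a bounded function on partitions. The following are equivalent.
\begin{enumerate}
\item $\EE_{q,t,u}f_q=\EE_{u,t,q}f_u$ for all $q,u\in[0,1)$ and all finite alphabets $a,b$ in $(0,1)$.
\item The equalities in \textup{(1)} hold for $u=0$.
\item There is a bounded function $\phi$ on rectangles with $f_q=\cK_q\phi$ for all $q$.
\end{enumerate}
\end{theorem}

In particular, no identity of this kind gives the law of $\lambda_2$ under the periodic Schur measure. Also, for $t>0$ the shift $R_1-\lambda_1$ cannot be replaced by an independent one (Corollary \ref{cor:indep}). Proposition \ref{prop:formal} extends the classification to observables that are power series in both $q$ and $u$. These results concern identities valid as the parameters vary, and do not exclude coincidences at isolated values.

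\subsection{Symmetry of periodic Macdonald processes}
Let $a=(a_1,\dotsc,a_M)$ and $b=(b_1,\dotsc,b_N)$. The periodic Macdonald process is a measure on chains
\begin{equation*}
\lambda^{(0)}\subseteq\dotsb\subseteq\lambda^{(M)}=\lambda=\mu^{(N)}\supseteq\dotsb\supseteq\mu^{(0)}=\lambda^{(0)},
\end{equation*}
that is, on cylindric partitions. The first parts along the chain are not symmetric: $\lambda^{(0)}$ is empty when $u=0$, whereas its law depends on $a$ and $b$ when $q=0<u$. What does survive is the top level line.

In Section \ref{sec:process} we construct an explicit Markov kernel, depending on $q$ and $t$ but not on $u$, $a$, or $b$, which attaches to the chain a random \emph{summit} $\Sigma$. It is either empty or a pair $(n,\vec K)$, where $n\geq1$ and $\vec K=(K_0,\dotsc,K_{M+N})$ is a path with increments in $\{0,1\}$. The pair $(n,K_M)$ gives the width and height of $R$. When $q=0$, we have $n=\lambda_1$, $K_j=m_n(\lambda^{(j)})$ for $j\leq M$, and $K_{M+j}=m_n(\mu^{(N-j)})+j$. In that case $\Sigma$ records the maximum of the cylindric partition and the whole set on which it is attained.

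\begin{theorem}\label{thm:process}
For all $q,t,u\in[0,1)$ and all finite alphabets $a,b$ in $(0,1)$, the law of $\Sigma$ under the periodic Macdonald process is symmetric in $q$ and $u$.
\end{theorem}

For example, at $t=u=0$ and for $0\leq j\leq M$ and $n,k\geq1$, the one-time marginals give
\begin{equation}\label{eq:argmax}
\PP_{0,0,q}\bigl(\lambda_1=\lambda^{(j)}_k=n\bigr)=\EE_{q,0,0}\Bigl[\one_{\lambda_1\leq n}\,(q^{n+1-\lambda_1};q)_\infty\, q^{nk-\lambda^{(j)}_1-\dotsb-\lambda_k^{(j)}}\Bigr].
\end{equation}
For $k=1$, this expresses the joint law of the maximum of a periodic Schur process and the first time it is reached through the $q$-Whittaker process.

\subsection{Organization}
Section \ref{sec:prelim} collects the facts we use about Macdonald polynomials. Theorems \ref{thm:main}, \ref{thm:class}, and \ref{thm:process} are proved in Sections \ref{sec:sym}, \ref{sec:class}, and \ref{sec:process} respectively.

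\subsection{Notation}
We write $\lambda'$ for the conjugate of $\lambda$, $l(\lambda)$ for its length, and $m_n(\lambda)$ for the multiplicity of $n$ in it. The Pochhammer symbols are $(z;q)_k=\prod_{0\leq i<k}(1-q^iz)$ and $(z;q,u)_\infty=\prod_{i,j\geq0}(1-q^iu^jz)$. Throughout, $0^0=1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Macdonald polynomials}
We follow \cite[Chapter VI]{M95}. For $q,t\in[0,1)$, the monomial coefficients of $P_{\lambda/\mu}$ and $Q_{\lambda/\mu}$ are non-negative and continuous in $(q,t)$. A specialization is \emph{positive} if it is non-negative on all $P_{\lambda/\mu}$.

Fix $n\geq1$ and $z=(z_1,\dotsc,z_n)$. We use the polynomials with the parameters exchanged,
\begin{equation*}
\hP_\nu=P_\nu(z;t,q),\qquad \hQ_\nu=Q_\nu(z;t,q).
\end{equation*}
Here $l(\nu)\leq n$, and we view $\nu$ as a vector in $\mathbb Z^n$. Adding $1$ to each entry gives $\hP_{\nu+1^n}=z_1\dotsm z_n\hP_\nu$. The Cauchy identity reads
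\begin{equation}\label{eq:cauchy}
\sum_\nu\hP_\nu(z)\hQ_\nu(\tilde z)=\prod_{i,j}\frac{(qz_i\tilde z_j;t)_\infty}{(z_i\tilde z_j;t)_\infty}.
\end{equation}
For a finite alphabet $a$, put $E_a(z)=\prod_{i,j}(1+a_jz_i)$. The Pieri rule and duality \cite[VI.5--VI.7]{M95} give
\begin{equation}\label{eq:pieri}
E_a\hP_{\mu'}=\sum_{\lambda_1\leq n}P_{\lambda/\mu}(a;q,t)\hP_{\lambda'},\qquad
E_b\hQ_{\mu'}=\sum_{\lambda_1\leq n}Q_{\lambda/\mu}(b;q,t)\hQ_{\lambda'}.
\end{equation}
To $\nu=\lambda'$ we associate the coordinates $y=(y_1,\dotsc,y_n)$, where $y_j=q^{n-j}t^{\nu_j}$.

\subsection{Orthogonality and difference operators}
For symmetric Laurent polynomials $f,g$, let
\begin{equation*}
\langle f,g\rangle=\frac1{n!}\oint f(z)g(z^{-1})\Delta(z)\,dz,\qquad
\Delta(z)=\prod_{i\neq j}\frac{(z_i/z_j;t)_\infty}{(qz_i/z_j;t)_\infty},
\end{equation*}
where $dz$ is the Haar probability measure on the torus $|z_1|=\dotsb=|z_n|=1$. By \cite[VI.9, (9.5) and Example 1]{M95}, the $\hP_\nu$ are orthogonal, and
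\begin{equation}\label{eq:norm}
\langle\hP_{\lambda'},\hQ_{\lambda'}\rangle=\frac{(q;t)_\infty^n}{(t;t)_\infty^{n-1}(q;q)_\infty}\,\cN_n(\lambda),\qquad
\cN_n(\lambda):=\frac{(q;q)_\infty}{(t;t)_\infty}\prod_{j=1}^n\frac{(ty_j;t)_\infty}{(qy_j;t)_\infty}.
\end{equation}

For $t>0$ and $s\geq0$, the Noumi--Sano operator is
\begin{equation*}
H_sf(z)=\sum_{m\in\mathbb Z_{\geq0}^n,\ |m|=s}\ \prod_{i<j}\frac{t^{m_i}z_i-t^{m_j}z_j}{z_i-z_j}\prod_{i,j}\frac{(qz_i/z_j;t)_{m_i}}{(tz_i/z_j;t)_{m_i}}\,f(t^mz),
\end{equation*}
where $t^mz=(t^{m_1}z_1,\dotsc,t^{m_n}z_n)$. By \cite[Section 5]{NS21},
\begin{equation}\label{eq:NS}
H_s\hP_\nu=g_s(y)\hP_\nu,\qquad\text{where}\qquad \sum_{s\geq0}\zeta^sg_s(y)=\prod_{j=1}^n\frac{(q\zeta y_j;t)_\infty}{(\zeta y_j;t)_\infty}.
\end{equation}

\subsection{Periodic Macdonald processes}
For finite alphabets in $(0,1)$, the periodic Macdonald process \cite{K21} gives the chain $(\vec\lambda,\vec\mu)$ probability
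\begin{equation*}
\frac{u^{|\mu^{(0)}|}}{\Phi}\prod_{i=1}^MP_{\lambda^{(i)}/\lambda^{(i-1)}}(a_i;q,t)\prod_{j=1}^NQ_{\mu^{(j)}/\mu^{(j-1)}}(b_j;q,t),
\end{equation*}
where
\begin{equation*}
\Psi:=(u;u)_\infty\Phi=\prod_{i,j}\frac{(ta_ib_j;q,u)_\infty}{(a_ib_j;q,u)_\infty}.
\end{equation*}
The law of $\lambda^{(M)}$ is $\PP_{q,t,u}$, and $\Psi$ is symmetric in $q$ and $u$. The probability of each chain is continuous in $(q,t,u)\in[0,1)^3$, so the process is continuous in total variation.

For a bounded function $f$ on partitions, put
\begin{equation*}
\cS_{q,u}f=(u;u)_\infty\sum_{\lambda,\mu}u^{|\mu|}f(\lambda)\,P_{\lambda/\mu}(\,\cdot\,;q,t)\otimes Q_{\lambda/\mu}(\,\cdot\,;q,t).
\end{equation*}
Its \emph{degree $d$ component}, the sum over $|\lambda|-|\mu|=d$, converges absolutely in a finite-dimensional space, because monomial coefficients are non-negative and $\Phi<\infty$. Evaluating $\cS_{q,u}f$ at $(a,b)$ gives $\Psi\,\EE_{q,t,u}f$. So $\EE_{q,t,u}f=\EE_{u,t,q}g$ for all finite alphabets if and only if $\cS_{q,u}f=\cS_{u,q}g$.

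\section{\texorpdfstring{$(q,u)$}{(q,u)} symmetry of the periodic Macdonald measure}\label{sec:sym}
In this section we prove Theorem \ref{thm:main}. We first state the integral formula behind it, then compute the conditional moments of $R$, and finally evaluate a trace.

For $t>0$, a symmetric Laurent polynomial $f$, and a symmetric polynomial $g$, define
\begin{equation*}
\mathcal I_s(f,g)=\frac{(q;q)_\infty(u;u)_\infty}{n!\,(t;t)_\infty}\left(\frac{(t;t)_\infty(qu;t)_\infty}{(q;t)_\infty(u;t)_\infty}\right)^{n}\oint\widetilde\Delta(z)f(z)\sum_{|m|=s}C_m(z)g(t^mz)\,dz,
\end{equation*}
where
\begin{align*}
\widetilde\Delta(z)&=\prod_{i\neq j}\frac{(z_i/z_j;t)_\infty(quz_i/z_j;t)_\infty}{(qz_i/z_j;t)_\infty(uz_i/z_j;t)_\infty},\\
C_m(z)&=\prod_{i<j}\frac{t^{m_i}z_i-t^{m_j}z_j}{z_i-z_j}\prod_{i,j}\frac{(qz_i/z_j;t)_{m_i}(uz_i/z_j;t)_{m_i}}{(tz_i/z_j;t)_{m_i}(quz_i/z_j;t)_{m_i}}.
\end{align*}
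The zeros of $\widetilde\Delta$ cancel the poles at $z_i=z_j$. Visibly, $\mathcal I_s(f,g)$ is symmetric in $q$ and $u$.

\begin{theorem}\label{thm:integral}
Let $t>0$, let $a,b$ be finite alphabets in $(0,1)$, and let $\lambda\sim\PP_{q,t,u}$. For $n\geq1$ and $s\geq0$,
\begin{equation*}
\EE\left[\one_{R_1\leq n}\frac{t^{s\,m_n(R)}}{(t;t)_{m_n(R)}}\right]=\frac{(t;t)_s}{\Psi}\,\mathcal I_s\bigl(E_b(z^{-1}),E_a(z)\bigr).
\end{equation*}
\end{theorem}
Taking $s=0$ and $t\to0$ recovers \cite[Theorem 3.1]{HW23}.

\subsection{The random rectangle}
\begin{lemma}\label{lem:rect}
The rectangle $R$ is well defined, $R_1\geq\lambda_1$, and \eqref{eq:cdf} holds. The conditional law of $R$ given $\lambda$ is continuous in $(q,t)\in[0,1)^2$. For $t>0$ and $n\geq\max(\lambda_1,1)$,
\begin{equation}\label{eq:condmom}
\EE\left[\one_{R_1\leq n}\frac{t^{s\,m_n(R)}}{(t;t)_{m_n(R)}}\,\middle|\,\lambda\right]=(t;t)_s\,\cN_n(\lambda)\,g_s(y).
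\end{equation}
\end{lemma}
\begin{proof}
Put $\xi_i=q^{n-\lambda_i}t^{i-1}$. At row $i$ the counter has $m\leq i-1$, and it increases with probability
\begin{equation}\label{eq:jump}
q^{n-\lambda_i}t^{i-1-m}\,\frac{1-t^{m+1}}{1-t\xi_i}\leq q^{n-\lambda_i}t^{i-1-m}.
\end{equation}
Here $d=i-1-m$ is the number of earlier stays. The expected number of increases at rows $i>l(\lambda)$ is thus at most $\sum_{d\geq0}qt^d/(1-qt^d)$, and $\kappa_n$ is finite. Also $\PP(\kappa_n>0)\leq\sum_i\xi_i\leq q^{n-\lambda_1}/(1-t)$ is summable in $n$, so $R$ is well defined. If $n=\lambda_1$, the counter surely increases at the first row, so $R_1\geq\lambda_1$.

Next we claim that
\begin{equation}\label{eq:telescope}
\prod_{i\geq1}(1-\zeta\xi_i)=(\zeta;t)_\infty\prod_{j=1}^n\frac{(q\zeta y_j;t)_\infty}{(\zeta y_j;t)_\infty}.
\end{equation}
Indeed, the product over $j$ is the product of $(1-\zeta q^{n-j+1}t^{i-1})/(1-\zeta q^{n-j}t^{i-1})$ over $i\geq1$ and $\lambda_i<j\leq n$, and this telescopes for each $i$. For $k\geq1$, applying \eqref{eq:telescope} at $\zeta=q^k$ and $\zeta=tq^k$ gives
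\begin{equation*}
\PP(\kappa_{n+k}=0)=\prod_i\frac{1-q^k\xi_i}{1-tq^k\xi_i}=(1-q^k)\prod_{j=1}^n\frac{1-q^{k+1}y_j}{1-q^ky_j}.
\end{equation*}
The product over $k\geq1$ is \eqref{eq:cdf}.

The probability that the $k$th increase occurs at row $i$ is continuous in $(q,t)$, and is at most $t^{i-k}$ by \eqref{eq:jump}. So $\PP(\kappa_n\geq k)$ is continuous. Together with \eqref{eq:cdf}, this gives the continuity claim.

Now let $t>0$. By \eqref{eq:stay} and \eqref{eq:jump}, row $i$ multiplies the conditional expectation of $(\zeta;t)_m/(t;t)_m$ by
\begin{equation*}
\frac{1-\xi_it^{-m}}{1-t\xi_i}+\frac{\xi_it^{-m}(1-\zeta t^m)}{1-t\xi_i}=\frac{1-\zeta\xi_i}{1-t\xi_i},
\end{equation*}
whatever the value of $m$. The event $R_1\leq n$ is independent of $\kappa_n$, and on it $m_n(R)=\kappa_n$. By bounded convergence, \eqref{eq:cdf}, and \eqref{eq:telescope},
\begin{equation*}
\EE\left[\one_{R_1\leq n}\frac{(\zeta;t)_{m_n(R)}}{(t;t)_{m_n(R)}}\,\middle|\,\lambda\right]
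=\frac{(q;q)_\infty}{\prod_j(1-qy_j)}\prod_i\frac{1-\zeta\xi_i}{1-t\xi_i}
=\cN_n(\lambda)(\zeta;t)_\infty\sum_{s}\zeta^sg_s(y).
\end{equation*}
Divide by $(\zeta;t)_\infty$, expand $1/(\zeta t^m;t)_\infty=\sum_s\zeta^st^{sm}/(t;t)_s$ for $|\zeta|<1$, and compare coefficients.
\end{proof}

\subsection{A trace formula}
\begin{proposition}\label{prop:trace}
Let $t>0$. For a symmetric Laurent polynomial $f$ and a symmetric polynomial $g$,
\begin{equation*}
\frac{(q;q)_\infty(u;u)_\infty(t;t)_\infty^{n-1}}{(q;t)_\infty^n}\sum_{\nu}u^{|\nu|}\bigl\langle f\,H_s(g\hP_\nu),\hQ_\nu\bigr\rangle=\mathcal I_s(f,g).
\end{equation*}
\end{proposition}
\begin{proof}
After multiplication by $\Delta$, the coefficients of $H_s$ are continuous on the torus. There $|\hP_\nu(t^mz)\hQ_\nu(z^{-1})|\leq\hP_\nu(1,\dotsc,1)\hQ_\nu(1,\dotsc,1)$, so we may sum over $\nu$ under the integral. By \eqref{eq:cauchy},
\begin{equation*}
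\sum_\nu u^{|\nu|}\hP_\nu(t^mz)\hQ_\nu(z^{-1})=\prod_{i,j}\frac{(quz_i/z_j;t)_\infty}{(uz_i/z_j;t)_\infty}\cdot\prod_{i,j}\frac{(uz_i/z_j;t)_{m_i}}{(quz_i/z_j;t)_{m_i}}.
\end{equation*}
The second product turns the coefficient of $H_s$ into $C_m$. In the first, the factors with $i\neq j$ turn $\Delta$ into $\widetilde\Delta$, and those with $i=j$ give $(qu;t)_\infty^n/(u;t)_\infty^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
By \eqref{eq:pieri}, \eqref{eq:NS}, and orthogonality,
\begin{equation*}
\bigl\langle E_b(z^{-1})H_s(E_a\hP_{\mu'}),\hQ_{\mu'}\bigr\rangle=\bigl\langle H_s(E_a\hP_{\mu'}),E_b\hQ_{\mu'}\bigr\rangle
=\sum_{\lambda_1\leq n}P_{\lambda/\mu}(a)Q_{\lambda/\mu}(b)\,g_s(y)\langle\hP_{\lambda'},\hQ_{\lambda'}\rangle .
\end{equation*}
Proposition \ref{prop:trace} and \eqref{eq:norm} then give
\begin{equation*}
\mathcal I_s(E_b(z^{-1}),E_a(z))=\Psi\,\EE[\one_{\lambda_1\leq n}\cN_n(\lambda)g_s(y)].
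\end{equation*}
Now apply \eqref{eq:condmom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $a,b$ are finite alphabets in $(0,1)$ and $t>0$. A finite measure on $[0,1]$ is determined by its moments. So Theorem \ref{thm:integral} shows that $\PP(R_1\leq n,\ m_n(R)=k)$ is symmetric for all $n\geq1$ and $k\geq0$, and these numbers determine the law of $R$. The case $t=0$ follows by continuity. Hence
\begin{equation}\label{eq:formal}
\cS_{q,u}\cK_q\phi=\cS_{u,q}\cK_u\phi
\end{equation}
for all bounded $\phi$. For general positive specializations, take $\phi\geq0$, evaluate each component of \eqref{eq:formal} at $(a,b)$, and sum the resulting non-negative terms. The choice $\phi=1$ shows that the two normalizations agree.
\end{proof}

\section{Classification of symmetric observables}\label{sec:class}
In this section we prove Theorem \ref{thm:class} and two complements. The obstruction to any further symmetry appears at first order in $q$. Call a tensor \emph{diagonal} at $q$ if it lies in the span of the $P_\alpha(\,\cdot\,;q,t)\otimes Q_\alpha(\,\cdot\,;q,t)$.

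\begin{lemma}\label{lem:corner}
Let $h$ be a function on partitions of size $d+1$, with values in a real vector space, which vanishes on rectangles. If
\begin{equation*}
D_h=\sum_{|\nu|=d+1}h(\nu)\,P_{\nu/(1)}(\,\cdot\,;0,t)\otimes Q_{\nu/(1)}(\,\cdot\,;0,t)
\end{equation*}
is diagonal at $q=0$, then $h=0$.
\end{lemma}
\begin{proof}
By the Pieri rule, $P_{\nu/(1)}$ is a combination, with strictly positive coefficients, of the $P_\alpha$ with $\alpha$ obtained from $\nu$ by deleting a box. The same holds for $Q$. If $\nu$ is not a rectangle, it has two such subpartitions $\alpha\neq\beta$, and it is the only partition of size $d+1$ containing both. The coefficient of $P_\alpha\otimes Q_\beta$ in $D_h$ is therefore a positive multiple of $h(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Theorem \ref{thm:main} shows that (3) implies (1), and (1) contains (2). Assume (2), which says that $\cS_{q,0}f_q=\cS_{0,q}f_0$. Let $\phi$ be the restriction of $f_0$ to rectangles. By \eqref{eq:formal} we may replace $f_q$ by $f_q-\cK_q\phi$. Then $f_0$ vanishes on rectangles, including $\emptyset$, and we must show that every $f_q$ is zero.

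Suppose $f_0\neq0$. Let $d+1$ be the least size on which it is not identically zero, and let $h$ be its restriction to that size. The degree $d$ component of $\cS_{0,q}f_0$ is $qD_h+O(q^2)$. It equals the corresponding component of $\cS_{q,0}f_q$, which is diagonal at $q$. Divide by $q$ and let $q\to0$. The basis $P_\alpha\otimes Q_\beta$ is continuous in $q$, so $D_h$ is diagonal at $q=0$. This contradicts Lemma \ref{lem:corner}.

Hence $f_0=0$, so $\sum_\lambda f_q(\lambda)P_\lambda\otimes Q_\lambda=0$, and $f_q=0$.
\end{proof}

\begin{corollary}\label{cor:indep}
Let $t>0$. There is no family $(\chi_q)_{q\in[0,1)}$ of non-negative integer random variables, independent of $\lambda\sim\PP_{q,t,u}$, such that the law of $\lambda_1+\chi_q$ is symmetric in $q$ and $u$ for all finite alphabets.
\end{corollary}
\begin{proof}
Suppose there is one. Let $n_0$ be the least value taken by $\chi_0$, with probability $c>0$, and apply Theorem \ref{thm:class} to $f_q(\lambda)=\PP(\chi_q\leq n_0+1-\lambda_1)$. Then $\phi$ equals $c$ on rectangles of width $1$ and vanishes on wider ones. By \eqref{eq:cdf}, $f_q(1^k)=c(q;q)_\infty/(1-qt^k)$ for $k\geq1$. For $q>0$ this depends on $k$, although $f_q$ is a function of $\lambda_1$.
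\end{proof}

We now allow the observables to depend on both parameters. Let $\mathfrak m$ be the maximal ideal of $\mathbb R[[q,u]]$. The Macdonald coefficients are regular at $q=0$, so $\cS_{q,u}f$ makes sense for any function $f$ with values in $\mathbb R[[q,u]]$.

The kernel also has an expansion. Write $\PP(\kappa_n=k)$ as a sum over the rows $i_1<\dotsb<i_k$ at which the counter increases. For complex $|q|\leq1/2$, the terms are bounded by a constant times $\prod_{j}|q|^{n-\lambda_{i_j}}t^{i_j-j}$. So $\PP(R=R_0\mid\lambda)$ is analytic at $q=0$ and vanishes there to order at least $|R_0|-|\lambda|$. Thus $\cK_q\phi$ is defined for any $\phi$ with values in $\mathbb R[[q,u]]$.

\begin{proposition}\label{prop:formal}
Let $f,g$ be functions from partitions to $\mathbb R[[q,u]]$. Then $\cS_{q,u}f=\cS_{u,q}g$ if and only if $f=\cK_q\phi$ and $g=\cK_u\phi$ for some function $\phi$ from rectangles to $\mathbb R[[q,u]]$.
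\end{proposition}
\begin{proof}
Let $\phi$ be the indicator of one rectangle $R_0$. In each component of $\cS_{q,u}\cK_q\phi$, the terms with $|\mu|\geq j$ sum to $O(u^j)$, uniformly for $q,u\in[0,1/2]$. So the formal series is the asymptotic expansion of the real function at the origin, and \eqref{eq:formal} holds formally. Its degree $d$ component lies in $\mathfrak m^{|R_0|-d}$ when $|R_0|\geq d$, so we may sum over $R_0$. This proves one direction.

Conversely, suppose $\cS_{q,u}f=\cS_{u,q}g$, and that $f,g$ take values in $\mathfrak m^e$. Reducing modulo $\mathfrak m^{e+1}$ shows that $f$ and $g$ have the same homogeneous part $h$ of degree $e$. Let $\phi_e$ be its restriction to rectangles. After subtracting $\cK_q\phi_e$ from $f$ and $\cK_u\phi_e$ from $g$, we may assume that $h$ vanishes on rectangles.

If $h\neq0$, let $d+1$ be the least size on which it is not identically zero, and consider the degree $d$ components modulo $\mathfrak m^{e+2}$. The terms with $\mu=\emptyset$ are diagonal at $q=0$. The others give $uD_h$ on one side and $qD_h$ on the other. So $(u-q)D_h$ is diagonal, contradicting Lemma \ref{lem:corner}. Hence $f$ and $g$ now take values in $\mathfrak m^{e+1}$. Iterating from $e=0$ gives $\phi=\sum_e\phi_e$.
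\end{proof}

\section{\texorpdfstring{$(q,u)$}{(q,u)} symmetry of the periodic Macdonald process}\label{sec:process}
In this section we construct the summit and prove Theorem \ref{thm:process}. The path $\vec K$ is read off from a second level of partitions interlacing the first. Its one-time marginals are symmetric by Proposition \ref{prop:trace}, and an exchange relation then forces the whole path to be symmetric. Unless stated otherwise, $q,t\in(0,1)$ and $n\geq1$.

Two-level dynamics of this kind were studied in \cite{BP16}, and our weights are modelled on the probabilistic dual RSK correspondence of Frieden and Schreier-Aigner \cite{FS24}. The choice of $\vec K$ was suggested by the Hall--Littlewood description of corners of $p$-adic matrices \cite{VP21}. Exchange relations of the type we use are familiar from \cite{CdGW15}, and from shuffle algebras \cite{N20}. We prove what we need directly.

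\subsection{Two-level dynamics}
For $\nu\in\mathbb Z_{\geq0}^n$ and $\rho\in\mathbb Z_{\geq0}^{n-1}$, write $\rho\prec\nu$ if $\nu_1\geq\rho_1\geq\nu_2\geq\dotsb\geq\rho_{n-1}\geq\nu_n$. In the coordinates $y_i=q^{n-i}t^{\nu_i}$ and $w_j=q^{n-1-j}t^{\rho_j}$, this reads
\begin{equation}\label{eq:interlace}
y_1\leq qw_1<w_1\leq y_2\leq qw_2<\dotsb<w_{n-1}\leq y_n.
\end{equation}
Let $\delta_n=(q^{n-1},\dotsc,q,1)$. By the branching rule,
\begin{equation*}
\cL(\nu,\rho)=\frac{P_{\nu/\rho}(q^{n-1};t,q)\,P_\rho(\delta_{n-1};t,q)}{P_\nu(\delta_n;t,q)}
\end{equation*}
is a probability distribution on $\{\rho:\rho\prec\nu\}$.

For lists $X,Z$, put $[X|Z]=\prod_{x\in X,\,z\in Z}(x-z)$. Let $I\subseteq\{1,\dotsc,n\}$ and $J\subseteq\{1,\dotsc,n-1\}$, with $r=|I|$ and $\epsilon=|I|-|J|\in\{0,1\}$. Let $Y,\bY$ list the $y_i$ with $i\in I$ and $i\notin I$, and let $W,\bW$ list the $w_j$ with $j\in J$ and $j\notin J$. Define
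\begin{equation*}
A(I)=q^{\binom r2}\frac{[qY|\bY]}{[Y|\bY]},\qquad
B(I,J)=q^{\binom{|J|}2+\epsilon(n-1)}\frac{[Y|\bW]\,[qW|\bY]}{[Y|\bY]\,[W|\bW]}.
\end{equation*}
Write $\tilde\nu=\nu+e_I$ and $\tilde\rho=\rho+e_J$, where $e_I$ is the indicator vector of $I$. Let $\psi(\nu,\tilde\nu)$ be the coefficient of $x^r\hP_{\tilde\nu}$ in $E_x\hP_\nu$, for a single variable $x$. When $\tilde\nu$ is a partition, the Pieri formula \cite[VI.(6.7)]{M95} states that
\begin{equation}\label{eq:A}
A(I)=\psi(\nu,\tilde\nu)\,\hP_{\tilde\nu}(\delta_n)/\hP_\nu(\delta_n)>0.
\end{equation}

\begin{lemma}\label{lem:dyn}
Let $\rho\prec\nu$. Then $B(I,J)\geq0$, and $B(I,J)=0$ unless $\tilde\rho\prec\tilde\nu$. If $\tilde\nu$ is a partition, then $p(J)=B(I,J)/A(I)$ is a probability distribution on $J$. If moreover $\rho\sim\cL(\nu,\cdot)$ and $J$ is sampled from $p$, then $\tilde\rho\sim\cL(\tilde\nu,\cdot)$.
\end{lemma}
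\begin{proof}
Call the entries of $Y$ and $W$ selected. The fraction in $B$ has one factor for each pair of a selected and an unselected entry of the word $y_1,w_1,y_2,\dotsc,w_{n-1},y_n$. By \eqref{eq:interlace}, this factor is $\leq0$ if the selected entry comes first, and $\geq0$ otherwise. Each $y_i$ is followed by an even number of entries and each $w_j$ by an odd number. So the number of pairs of the first kind has the parity of $|J|-\binom{|I|+|J|}2$, which is even. Thus $B\geq0$.

Interlacing can fail in two ways. Either $\rho_j=\nu_j$, $j\in J$, $j\notin I$, and then $[qW|\bY]=0$. Or $\rho_j=\nu_{j+1}$, $j+1\in I$, $j\notin J$, and then $[Y|\bW]=0$.

Next we use an interpolation formula, cf.\ \cite{CL96}. If $X$ has $r$ entries and $Z$ has $n-r$, then
\begin{equation}\label{eq:interp}
\sum_{|J|\in\{r-1,r\}}\frac{[X|\bW]\,[W|Z]}{[W|\bW]}=[X|Z].
\end{equation}
To see this, add an $n$th node $w_n$, and let $W$ range over $r$-subsets of the $n$ nodes. The polynomials $[X|\bW]/[W|\bW]$ are dual to the evaluations at $X=W$. They therefore form a basis of the $\binom nr$-dimensional space of symmetric polynomials in $X$ of degree at most $n-r$ in each variable. Expand $[X|Z]$ in this basis and let $w_n\to\infty$.

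Collecting powers of $q$ gives
\begin{equation*}
p(J)=\frac{[Y|\bW]\,[W|q^{-1}\bY]}{[Y|q^{-1}\bY]\,[W|\bW]},
\end{equation*}
so $\sum_Jp(J)=1$ by \eqref{eq:interp}.

For the last claim, let $F(v)=(qv;t)_\infty/(tv;t)_\infty$ and define $\sigma$ by $t^\sigma=q$. By the formulas for the principal specialization and the branching coefficients \cite[VI.6, (6.11) and Example 2]{M95}, $\cL(\nu,\rho)$ is a constant times
\begin{equation*}
\frac{\prod_iy_i^{\sigma(n-i)}}{\prod_jw_j^{\sigma(n-j)}}\cdot\frac{\prod_{i<j}(1-w_i/w_j)}{\prod_{i<k}(1-y_i/y_k)}\cdot
\frac{\prod_{i<k}F(y_i/y_k)F(y_i/qy_k)}{\prod_{i\leq j}F(y_i/qw_j)\prod_{j<k}F(w_j/y_k)}.
\end{equation*}
All factors here are finite and positive under \eqref{eq:interlace}. Regard this as a function of generic positive $y,w$. We have $F(tv)/F(v)=(1-tv)/(1-qv)$, and so $v^{1-\sigma}F(1/qv)/F(v)$ is invariant under $v\mapsto tv$. Up to a factor that is invariant under multiplying any one variable by $t$, the function therefore equals
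\begin{equation*}
\prod_iy_i^{\sigma(n-1)}\prod_jw_j^{1-\sigma n}\cdot\frac{\prod_{i<j}(w_i-w_j)}{\prod_{i<k}(y_i-y_k)}\cdot\frac{\prod_{i\neq k}F(y_i/y_k)}{\prod_{i,j}F(w_j/y_i)}.
\end{equation*}
Replacing $Y,W$ by $tY,tW$ multiplies this by
\begin{equation*}
q^{n\epsilon-r}\,\frac{[tW|\bW]}{[W|\bW]}\cdot\frac{[tY|q\bY]}{[qY|\bY]}\cdot\frac{[qW|\bY]\,[Y|\bW]}{[tW|\bY]\,[tY|q\bW]},
\end{equation*}
where the remaining power of $t$ has exponent $\binom{|J|+1}2-\binom r2+r(\epsilon-1)=0$. This multiplier equals $p(J)/\bar p(J)$, with
\begin{equation*}
\bar p(J)=\frac{[q^{-1}tY|\bW]\,[tW|\bY]}{[q^{-1}tY|\bY]\,[tW|\bW]}.
\end{equation*}
When both pairs interlace, the denominators of $p$ and $\bar p$ are nonzero, and so $\cL(\nu,\rho)p(J)=\cL(\tilde\nu,\tilde\rho)\bar p(J)$.

Now fix $\tilde\rho\prec\tilde\nu$ and let $J$ vary. The entries of $tW$ and $\bW$ together are the coordinates of $\tilde\rho$, so $\sum_J\bar p(J)=1$ by \eqref{eq:interp}. Finally, $\bar p(J)=0$ if $\tilde\rho-e_J$ fails to interlace $\nu$. Indeed, either $\tilde\rho_j=\tilde\nu_j$, $j\in I$, $j\notin J$, and $[q^{-1}tY|\bW]=0$, or $\tilde\rho_j=\tilde\nu_{j+1}$, $j\in J$, $j+1\notin I$, and $[tW|\bY]=0$. Summing over $J$ proves the claim.
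\end{proof}

\subsection{The summit}
Let $L=M+N$. Given a chain $(\vec\lambda,\vec\mu)$ with $\lambda_1\leq n$, put
\begin{equation*}
\nu^{(j)}=(\lambda^{(j)})'\quad(0\leq j\leq M),\qquad \nu^{(M+j)}=(\mu^{(N-j)})'+j^n\quad(0\leq j\leq N).
\end{equation*}
This is a bijection from the chains of positive probability with $\lambda_1\leq n$ onto the sequences $\vec\nu$ of partitions with $\nu^{(k)}=\nu^{(k-1)}+e_{I_k}$ and $\nu^{(L)}=\nu^{(0)}+N^n$.

Sample $\rho^{(0)}\sim\cL(\nu^{(0)},\cdot)$, and then successively $\rho^{(k)}=\rho^{(k-1)}+e_{J_k}$ with probability $B(I_k,J_k)/A(I_k)$. Independently, sample $\gamma$ with $\PP(\gamma=j)=(q^n;t)_\infty q^{nj}/(t;t)_j$. Put
\begin{equation*}
K_k=\gamma+|\nu^{(k)}|-|\rho^{(k)}|,
\end{equation*}
and let $\pi_n(\vec K\mid\vec\nu)$ be the law of this path. It is non-negative and has increments in $\{0,1\}$.

\begin{lemma}\label{lem:marg}
Let $y$ be the coordinates of $\nu^{(k)}$. Under $\pi_n(\,\cdot\mid\vec\nu)$ we have $\EE\,t^{sK_k}=(t;t)_sg_s(y)$. Consequently, if $R$ is built from the partition $\eta=(\nu^{(k)})'$, then
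\begin{equation}\label{eq:KR}
\cN_n(\eta)\,(t;t)_j\,\pi_n(K_k=j\mid\vec\nu)=\PP(R_1\leq n,\ m_n(R)=j\mid\eta).
\end{equation}
\end{lemma}
\begin{proof}
Write $\nu=\nu^{(k)}$. By Lemma \ref{lem:dyn}, $\rho^{(k)}\sim\cL(\nu,\cdot)$. The branching rule and the evaluation symmetry \cite[VI.(6.6)]{M95}, applied to $\nu$ and $(s)$, give
\begin{equation*}
\EE\,t^{s(|\nu|-|\rho^{(k)}|)}=\frac{\hP_\nu(t^sq^{n-1},q^{n-2},\dotsc,1)}{\hP_\nu(\delta_n)}=\frac{g_s(y)}{g_s(\delta_n)}.
\end{equation*}
By the $q$-binomial theorem, $g_s(\delta_n)=(q^n;t)_s/(t;t)_s$ and $\EE\,t^{s\gamma}=(q^n;t)_s$. This proves the first claim. The second follows by comparing moments with \eqref{eq:condmom}.
\end{proof}

We define the \emph{summit} by
\begin{equation}\label{eq:summit}
\PP\bigl(\Sigma=(n,\vec K)\mid\vec\lambda,\vec\mu\bigr)=\cN_n(\lambda)\,(t;t)_{K_M}\,\pi_n(\vec K\mid\vec\nu)
\end{equation}
for $n\geq\max(\lambda_1,1)$ and $K_M\geq1$, and let $\Sigma$ be empty with probability $\PP(R=\emptyset\mid\lambda)$. By \eqref{eq:KR} this is a probability distribution, and $(n,K_M)$ has the law of the width and height of $R$.

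The boundary cases are defined by limits. As $q\to0$, \eqref{eq:KR} and Lemma \ref{lem:rect} show that each $K_k$ concentrates at $\nu^{(k)}_n$. So $\Sigma$ converges to the deterministic summit described in the introduction, which we use at $q=0$ for all $t\geq0$.

For fixed $q>0$, the probabilities of the finitely many sequences $\vec\rho$ are bounded rational functions of $t$. Hence \eqref{eq:summit} has a limit as $t\to0$, which we use at $t=0$. No mass is lost, since each value of $R$ corresponds to finitely many paths. In this limit \eqref{eq:KR} says that $K_k$ has the law of $\kappa_n$ for the partition $\eta$, so \eqref{eq:argmax} follows from Theorem \ref{thm:process}.

\subsection{An exchange relation}
Every polynomial in $x_1,x_2$ is uniquely of the form $x_1f+g$ with $f,g$ symmetric. Define the Hecke operator $\sT$ by
\begin{equation*}
\sT(x_1f+g)=x_2f+tg.
\end{equation*}
It commutes with multiplication by symmetric polynomials, and it is injective because $t>0$.

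\begin{lemma}\label{lem:identity}
For variables $y_1,\dotsc,y_\alpha$ and $w_1,\dotsc,w_\beta$, and $e\in\mathbb Z$, let
\begin{equation*}
U_e=\sum_{|Y|-|W|=e}x_1^{|Y|}x_2^{|\bY|}q^{-|W||\bW|}\,
\frac{[Y|\bW]\,[q\bW|tY]\,[qW|\bY]\,[\bY|tW]}{[Y|\bY]\,[\bY|tY]\,[W|\bW]\,[\bW|tW]},
\end{equation*}
summed over splittings of the $y_i$ into $Y,\bY$ and of the $w_j$ into $W,\bW$. If $\alpha-\beta=2d+1$, then $U_d=t^d\,\sT U_{d+1}$.
\end{lemma}
\begin{proof}
We induct on $\alpha+\beta$. The difference $D=U_d-t^d\,\sT U_{d+1}$ is homogeneous of degree $-2d(d+1)$ in $(y,w)$. It is symmetric in the $y_i$ and in the $w_j$, so the possible simple poles at $y_i=y_j$ and $w_i=w_j$ are absent. The other possible poles are simple ones at $y_j=ty_i$ and $w_j=tw_i$. Below, $U'$ denotes the sum with the two variables under consideration removed.

At $y_j=ty_i$, only terms with $y_i\in Y$ and $y_j\in\bY$ contribute. The factors linking this pair to another variable are as follows.
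\begin{itemize}
\item For $y\in\bY$ the factor is $1/((y_i-y)(y-ty_i))$. For $y\in Y$ it is $t^{-1}$ times this.
\item For $w\in\bW$ the factor is $(y_i-w)(qw-ty_i)$. For $w\in W$ it is $t$ times this.
\end{itemize}
So the residue of $U_e$ is $c\,x_1x_2\,t^{1-e}U'_{e-1}$, with $c$ independent of $e,x_1,x_2$. The residue of $D$ is $c\,x_1x_2\,t^{1-d}(U'_{d-1}-t^{d-1}\sT U'_d)$, which vanishes by induction.

At $w_j=tw_i$, only terms with $w_i\in W$ and $w_j\in\bW$ contribute, and the factors are as follows.
\begin{itemize}
\item For $w\in\bW$ the factor is $1/((w_i-w)(w-tw_i))$. For $w\in W$ it is $t^{-1}$ times this.
\item For $y\in\bY$ the factor is $(qw_i-y)(y-tw_i)$. For $y\in Y$ it is $t$ times this.
\end{itemize}
Removing the pair changes $|W||\bW|$ by a constant. So the residue of $U_e$ is $c'\,t^{e+1}U'_{e+1}$, and that of $D$ is $c'\,t^{d+1}(U'_{d+1}-t^{d+1}\sT U'_{d+2})=0$.

Thus $D$ is a polynomial in $(y,w)$. It vanishes unless $d\in\{0,-1\}$, and in those cases it is constant in $(y,w)$.

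If $\alpha,\beta\geq1$, set $y_1=w_1=0$. Terms in which exactly one of $y_1\in Y$ and $w_1\in W$ holds then vanish. If both hold, the factors involving $y_1,w_1$ multiply to $q^{|\bW|}$. If neither holds, they multiply to $q^{|W|}$. In each case this cancels the change in $q^{-|W||\bW|}$. So $U_e$ becomes $(x_1+x_2)U'_e$, and $D=0$ by induction.

Two cases remain. If $(\alpha,\beta)=(1,0)$, then $U_0=x_2=\sT x_1=\sT U_1$. If $(\alpha,\beta)=(0,1)$, then $U_{-1}=1=t^{-1}\sT 1=t^{-1}\sT U_0$.
\end{proof}

\begin{proposition}\label{prop:exchange}
Fix an initial and a final interlacing pair. Let $V_{\epsilon_1\epsilon_2}$ be the sum of the weights $x_1^{|I_1|}x_2^{|I_2|}B(I_1,J_1)B(I_2,J_2)$ over all two-step routes between them which pass through an interlacing pair and have $|I_k|-|J_k|=\epsilon_k$. Then $V_{01}=\sT V_{10}$.
\end{proposition}
\begin{proof}
By continuity we may assume that $q$ and $t$ are multiplicatively independent. Then no denominator vanishes even when the middle pair fails to interlace. Such routes have weight $0$ by Lemma \ref{lem:dyn}, so we include them.

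We may also assume that each coordinate increases in total by $0$, $1$, or $2$, and that $|\nu|-|\rho|$ increases by $1$, since otherwise both sides vanish. Call a coordinate \emph{free} if it increases by $1$ and \emph{double} if it increases by $2$. Let $\nu$ and $\rho$ have $\alpha$ and $\beta$ free coordinates, and $c_1$ and $c_2$ double ones. Put $d=c_2-c_1$, so that $\alpha-\beta=2d+1$. A route is determined by the lists $Y,W$ of free coordinates that move at the first step, and $\epsilon_1=|Y|-|W|-d$.

We now sort the factors of $B(I_1,J_1)B(I_2,J_2)$. Pairs of free coordinates give the fraction in Lemma \ref{lem:identity}. The powers of $q$ give $q^{-|W||\bW|}$, up to a constant.

A pair of a free and a double coordinate contributes one linear factor, at the step where the free coordinate rests. This factor gains a multiple $t$ if the free coordinate moves first. It lies in the denominator when the two coordinates are on the same level, and in the numerator otherwise. These pairs therefore give $t^{d(|Y|-|W|)}$, up to a constant. The contribution of every other pair is independent of the route.

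So for a common constant $C$,
\begin{equation*}
V_{01}=C(x_1x_2)^{c_1}t^{d^2}U_d,\qquad V_{10}=C(x_1x_2)^{c_1}t^{d(d+1)}U_{d+1},
\end{equation*}
and Lemma \ref{lem:identity} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:process}}
Assume first that $q,t,u\in(0,1)$, and fix $n\geq1$. We begin by making every step ascending, as in the complementation of \cite[Proposition 3.4]{HW23}. For a single variable $b$, evaluate $\langle E_b(z^{-1})\hP_{\lambda'},\hQ_{\mu'}\rangle$ in two ways: by \eqref{eq:pieri}, and by writing $E_b(z^{-1})=b^n(z_1\dotsm z_n)^{-1}E_{1/b}(z)$. With \eqref{eq:norm}, this gives
\begin{equation*}
\cN_n(\lambda)\,Q_{\lambda/\mu}(b;q,t)=\cN_n(\mu)\,b^n\,(b^{-1})^{|\mu|+n-|\lambda|}\,\psi(\lambda',\mu'+1^n).
\end{equation*}
Also, $\psi$ is unchanged when $1^n$ is added to both arguments. Hence, with $x=(a_1,\dotsc,a_M,b_N^{-1},\dotsc,b_1^{-1})$ and $K_M\geq1$,
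\begin{equation*}
\PP\bigl(\Sigma=(n,\vec K)\bigr)=\frac{(t;t)_{K_M}\prod_jb_j^n}{\Psi}\,Z^{q,u}_{\vec K}(x),
\end{equation*}
where for any path $\vec K$ we put
\begin{equation*}
Z^{q,u}_{\vec K}(x)=(u;u)_\infty\sum_{\vec\nu}u^{|\nu^{(0)}|}\cN_n\bigl((\nu^{(0)})'\bigr)\,\pi_n(\vec K\mid\vec\nu)\prod_{k=1}^Lx_k^{|I_k|}\psi(\nu^{(k-1)},\nu^{(k)}).
\end{equation*}
The sum is over $\vec\nu$ with $\nu^{(L)}=\nu^{(0)}+N^n$, and $Z^{q,u}_{\vec K}$ is a polynomial in $x$. It suffices to show that $\partial_{\vec K}=Z^{q,u}_{\vec K}-Z^{u,q}_{\vec K}$ vanishes. We use two properties.

First, Lemma \ref{lem:marg}, \eqref{eq:NS}, \eqref{eq:norm}, and Proposition \ref{prop:trace} give, for $0\leq k\leq L$,
\begin{equation*}
\sum_{\vec K}t^{sK_k}Z^{q,u}_{\vec K}(x)=(t;t)_s\,\mathcal I_s\bigl((z_1\dotsm z_n)^{-N}E_{x_{k+1}}\dotsm E_{x_L},\ E_{x_1}\dotsm E_{x_k}\bigr).
\end{equation*}
In particular, the series converge for all positive $x$. The right side is symmetric in $q$ and $u$, and moments determine the measure. Therefore
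\begin{equation}\label{eq:onetime}
\sum_{\vec K:\ K_k=j}\partial_{\vec K}=0\qquad\text{for all }k\text{ and }j.
\end{equation}

Second, by \eqref{eq:A}, the probability of $\vec\rho$ given $\vec\nu$, multiplied by $\prod_kx_k^{|I_k|}\psi(\nu^{(k-1)},\nu^{(k)})$, equals
\begin{equation*}
\frac{\hP_{\nu^{(0)}}(\delta_n)}{\hP_{\nu^{(L)}}(\delta_n)}\,\cL(\nu^{(0)},\rho^{(0)})\prod_{k=1}^Lx_k^{|I_k|}B(I_k,J_k).
\end{equation*}
Fix $\gamma$ and all pairs except the one at time $k$, and apply Proposition \ref{prop:exchange}. This shows that changing the increments of $\vec K$ at steps $k,k+1$ from $10$ to $01$ has the effect of applying $\sT$, in the variables $x_k,x_{k+1}$, to $Z^{q,u}_{\vec K}$. Since $\sT$ depends only on $t$, the same holds for $\partial_{\vec K}$.

For a word $\omega\in\{0,1\}^k$, let $\partial(i,j,\omega)$ be the sum of $\partial_{\vec K}$ over paths with $K_i=j$ whose next $k$ increments spell $\omega$. We show that this vanishes, by induction on $k$ and, for fixed $k$, on $j$. The case $k=0$ is \eqref{eq:onetime}, and for $j<0$ the sum is empty. If $\omega=0\omega'$, then
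\begin{equation*}
\partial(i,j,0\omega')=\partial(i+1,j,\omega')-\partial(i,j-1,1\omega')=0.
\end{equation*}
Any other word containing a $0$ can be turned into one beginning with $0$ by moves $10\to01$. Each move applies an injective operator, so $\partial(i,j,\omega)=0$ for these words too. Finally,
\begin{equation*}
\partial(i,j,1^k)=\partial(i,j,1^{k-1})-\partial(i,j,1^{k-1}0)=0.
\end{equation*}
Taking $i=0$ and $k=L$ gives $\partial_{\vec K}=0$.

This proves the theorem for $q,t,u\in(0,1)$. For the remaining cases, first let $q$ or $u$ tend to $0$, and then let $t\to0$. The process is continuous in total variation, and the kernel \eqref{eq:summit} converges pointwise along these limits. \qed

\end{document}
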